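\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{clm}{Claim}[section]
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Asymptotic Order of the Number of Graphs\\ with Many Saturating Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
A non-edge of an $H$-free graph is $H$-saturating if its addition creates a copy of $H$. Let $M_H(n)$ be the number of $H$-free graphs on $n$ labeled vertices in which every non-edge is $H$-saturating. Answering a question of Erd\H{o}s, Balogh and Pet\v{r}\'{\i}\v{c}kov\'a proved that $M_{K_3}(n)=(\sqrt2+o(1))^{\ex(n,K_3)}$, and they asked what happens for larger cliques. We show that for $K_{r+1}$ the base is strictly larger than $\sqrt2$ for every $r\ge3$, and that it equals $2-r^{-2+o(1)}$ as $r\to\infty$. For large $r$, we also determine the order of the large deviation rate for the number of $K_{r+1}$-saturating edges. Finally, we prove that the maximum number of maximal independent sets in an $N$-vertex hypergraph of rank $k$ is $(2-\Theta(1/k))^N$.
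\begin{flushleft}
\textbf{Keywords:} Saturating edge; Tur\'an number; maximal $H$-free graph; maximal independent set
\end{flushleft}
\textbf{AMS Classification:} 05C35\ \ 05C30

\section{Introduction}

The theorems of Mantel and Tur\'an lead to two basic questions about a forbidden graph $H$: how dense an $H$-free graph can be, and how many $H$-free graphs there are. The answer to the first is the \emph{Tur\'an number} $\ex(n,H)$. Erd\H{o}s, Frankl and R\"odl \cite{EFR} proved that there are $2^{\ex(n,H)+o(n^2)}$ $H$-free graphs on $[n]=\{1,\dots,n\}$. A non-edge $e$ of an $H$-free graph $G$ is an \emph{$H$-saturating edge} if $H\subseteq G+e$. We write $f_H(G)$ for the number of such non-edges, and $f_H(n,m)$ for its minimum when $G$ has $n$ vertices and $m$ edges.

Graphs with few saturating edges are by now well understood. Balogh and Liu \cite{BL} settled a problem of Erd\H{o}s and Tuza by finding $f_{K_4}(n,\lfloor n^2/4\rfloor+1)$ asymptotically. He, Ma, Ma and Ye \cite{HMMY} extended this to all cliques, and Wang, Yang and Zheng \cite{WYZ} to all edge densities. Chen and He \cite{CH} determined the order of $f_H$ just above the size of a Tur\'an graph for general $H$. Deleting edges never increases $f_H(G)$, so one dense example gives many graphs with few saturating edges.

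Much less is known at the other extreme, where this monotonicity is of no help. Let $M_H(n)$ be the number of $H$-free graphs on $[n]$ in which every non-edge is $H$-saturating, that is, the number of \emph{maximal} $H$-free graphs. Erd\H{o}s asked for an estimate of $M_{K_3}(n)$. Balogh and Pet\v{r}\'{\i}\v{c}kov\'a \cite{BP} proved that $M_{K_3}(n)=2^{n^2/8+o(n^2)}$, and Balogh, Liu, Pet\v{r}\'{\i}\v{c}kov\'a and Sharifzadeh \cite{BLPS} described the typical structure of these graphs. Define $b_r(n)$ by
$$M_{K_{r+1}}(n)=b_r(n)^{\ex(n,K_{r+1})},$$
so that $b_2(n)\to\sqrt2$. The problem for $r\ge3$ is raised in \cite{BP,BLPS}. A construction recorded there, which arose from discussions with Alon and {\L}uczak, gives $b_r(n)\ge\sqrt2-o(1)$ for every $r$. To our knowledge this is the best previous lower bound. On the other side, it was noted in \cite{BP} that the trivial bound $2+o(1)$ can be lowered by a small constant depending on $r$.

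In this paper, we show that the base $\sqrt2$ is special to triangles. The base tends to $2$ as $r$ grows, and we determine its distance from $2$ up to a logarithmic factor.

\begin{theorem}\label{main}
Let $r\ge3$ be a fixed integer. Then the following hold as $n\to\infty$.
\begin{enumerate}[label=(\arabic*)]
\item $\limsup b_r(n)\le 2-1/\binom{r+1}{2}$.
\item If $r\ge5$ and $k=\binom{r-2}{2}$, then
$$\liminf b_r(n)\ge 1+\Big(1-\frac1k\Big)k^{-1/(k-1)}\ge 2-\frac{1+\ln k}{k}.$$
\item $\liminf b_r(n)>\sqrt2$.
\end{enumerate}
In particular, letting first $n$ and then $r$ tend to infinity,
$$M_{K_{r+1}}(n)=\big(2-r^{-2+o(1)}\big)^{\ex(n,K_{r+1})}.$$
\end{theorem}

The main content is part (2). Its proof shows that $o(n)$ extra vertices can force a dense $r$-partite graph to avoid a designated family of $\Theta(n^2)$ copies of $K_{r-2}$, while imposing no other restriction on it.

For large $r$, a typical $K_{r+1}$-free graph has about $n^2/4$ non-edges. If only a fixed proportion of this number is required to be saturating, the logarithmic factor disappears. Let $N_r(n,\beta)$ be the number of $K_{r+1}$-free graphs $G$ on $[n]$ with $f_{K_{r+1}}(G)\ge\beta n^2/4$.

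\begin{theorem}\label{tail}
Let $0<\beta<1$ and $\varepsilon>0$. If $r$ is sufficiently large, and $n$ is sufficiently large in terms of $r$, $\beta$ and $\varepsilon$, then
$$\beta-\varepsilon\le\frac{2r^2}{n^2}\,\ln\frac{2^{\ex(n,K_{r+1})}}{N_r(n,\beta)}\le\ln\frac1{1-\beta}+\varepsilon.$$
\end{theorem}

The constants $\beta$ and $\ln\frac1{1-\beta}$ agree to first order as $\beta\to0$. For an arbitrary non-bipartite graph we obtain the order of $\log M_H(n)$.

\begin{theorem}\label{general}
Let $H$ be a fixed graph with $\chi(H)\ge3$. Then
$$2^{\lfloor n/v(H)^2\rfloor^2}\le M_H(n)\le\Big(2-\frac1{e(H)}\Big)^{\ex(n,H)+o(n^2)}.$$
\end{theorem}

Our upper bounds combine known tools, and they use only the number of edges in a copy of $H$. It is natural to ask whether such an argument can close the logarithmic gap in Theorem \ref{main}. Let $m_k(N)$ be the largest number of maximal independent sets in a hypergraph on $N$ vertices whose edges have size at most $k$. Disjoint unions of complete hypergraphs give the standard lower bound $(2-\Theta(\log k/k))^N$ (see \cite{CCGK}). Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS} proved an upper bound with base $2-1/k$. We show that it is the upper bound that has the correct order.

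\begin{theorem}\label{hyper}
For all integers $k\ge60$ and $N\ge1$,
$$2^{(1-60/k)N-k^2}\le m_k(N)\le\Big(2-\frac1k\Big)^N.$$
\end{theorem}

\section{Some useful lemmas}

We begin with a standard consequence of the hypergraph container theorem.

\begin{lem}[\cite{BMS,ST}]\label{containers}
Let $H$ be a fixed graph with $\chi(H)\ge3$. There is a family of $2^{o(n^2)}$ graphs on $[n]$, each with at most $\ex(n,H)+o(n^2)$ edges, such that every $H$-free graph on $[n]$ is a subgraph of one of them.
\end{lem}

We also need the bounded differences inequality.

\begin{lem}[\cite{McD}]\label{mcd}
Let $X$ be a function of independent random variables, and suppose that changing the $i$th variable changes $X$ by at most $c_i$. Then $\Pr(|X-\E X|\ge t)\le2\exp(-2t^2/\sum_ic_i^2)$.
\end{lem}

All edges of our hypergraphs are non-empty, and the \emph{rank} is the largest size of an edge. A vertex set $I$ is \emph{independent} if it contains no edge. A vertex $v\notin I$ is \emph{blocked} by an independent set $I$ if $I\cup\{v\}$ contains an edge. We write $\sigma(I)$ for the number of blocked vertices.

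The next lemma is due to Fomin, Gaspers, Lokshtanov and Saurabh, up to a polynomial factor. We include a version of their argument.

\begin{lem}[\cite{FGLS}]\label{mis}
A hypergraph of rank at most $k$ on $N$ vertices has at most $(2-1/k)^N$ maximal independent sets.
\end{lem}

\begin{proof}
We count their complements, which are the minimal sets meeting every edge. Put $p=(k-1)/(2k-1)$, and let $Z_0$ contain each vertex independently with probability $p$. While some edge is disjoint from the current set, add a uniformly random vertex of the first such edge.

Let $Z$ be a minimal set meeting every edge. If the current set is a proper subset of $Z$, then the process continues, and it adds a vertex of $Z$ with probability at least $1/k$. Hence it ends with $Z$ with probability at least
$$\sum_{Z_0\subseteq Z}p^{|Z_0|}(1-p)^{N-|Z_0|}k^{-|Z\setminus Z_0|}=(1-p)^{N-|Z|}\Big(p+\frac{1-p}{k}\Big)^{|Z|}=\Big(2-\frac1k\Big)^{-N}.$$
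These probabilities sum to at most $1$.
\end{proof}

The following variant of the coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ} applies to all independent sets.

\begin{lem}\label{coding}
In a hypergraph of rank at most $k$ on $N$ vertices,
$$\sum_{I\text{ independent}}e^{\sigma(I)/(k+1)}\le2^N.$$
\end{lem}

\begin{proof}
Give the vertices independent uniform labels $\xi_v\in[0,1]$. Examine the vertices with $\xi_v\le1/2$ in increasing order of label, and accept each one if the accepted set remains independent.

Fix an independent set $I$. For each blocked vertex $v$, choose $T_v\subseteq I$ such that $T_v\cup\{v\}$ is an edge. Let $\mu_v$ be the largest label in $T_v$, with $\mu_v=0$ if $T_v=\varnothing$. The process outputs $I$ whenever $\xi_v\le1/2$ for all $v\in I$, $\xi_v>\mu_v$ for all blocked $v$, and $\xi_v>1/2$ for all other $v$.

Condition on the first of these events, and put $t_v=1-2\mu_v$. Then $t_v$ is the minimum of $j=|T_v|\le k-1$ independent uniform variables in $[0,1]$, and so
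$$\E\ln(1+t_v)\ge\E t_v-\frac12\E t_v^2=\frac1{j+1}-\frac1{(j+1)(j+2)}\ge\frac1{k+1}.$$
Since $1-\mu_v=(1+t_v)/2$, Jensen's inequality shows that the output is $I$ with probability at least
$$2^{-N}\,\E\prod_{v\text{ blocked}}(1+t_v)\ge2^{-N}e^{\sigma(I)/(k+1)}.$$
Summing over $I$ proves the lemma.
\end{proof}

The last observation allows us to work with graphs that are not themselves maximal.

\begin{lem}\label{extend}
Let $\mathcal G$ be a family of $H$-free graphs on $[n]$ such that the union of any two distinct members contains $H$. Then $M_H(n)\ge|\mathcal G|$. This applies, in particular, if all members agree outside a set $P$ of pairs and, in each member, every non-edge in $P$ is $H$-saturating.
\end{lem}

\begin{proof}
Extend each member to a maximal $H$-free graph. No two members have the same extension. In the special case, two distinct members differ in a pair of $P$, which is an edge of one and an $H$-saturating edge of the other.
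\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Proof of part (1)}

We argue for any fixed $H$ with $\chi(H)\ge3$. Let $C$ be one of the graphs given by Lemma \ref{containers}, and consider the hypergraph on $E(C)$ whose edges are the edge sets of the copies of $H$ in $C$. Every maximal $H$-free graph contained in $C$ is a maximal independent set of this hypergraph. By Lemma \ref{mis},
\begin{equation}\label{upper}
M_H(n)\le\Big(2-\frac1{e(H)}\Big)^{\ex(n,H)+o(n^2)}.
\end{equation}
Taking $H=K_{r+1}$ gives part (1).

\subsection*{Proof of part (2)}

Fix $r\ge5$, and put $s=r-2$ and $k=\binom s2$. Let $q>r$ be a prime. Asymptotic notation in this proof refers to $q\to\infty$. Let $\Lambda$ be the complete $r$-partite graph with classes $\{c\}\times\F_q$, $c\in[r]$, and put
$$N=e(\Lambda)=\binom r2q^2.$$
We identify a copy of $K_s$ in $\Lambda$ with a function $a:S\to\F_q$, where $S$ is an $s$-subset of $[r]$. The vertices of this copy are $(c,a(c))$, $c\in S$. A family $\A$ of such copies is regarded as a $k$-uniform hypergraph with vertex set $E(\Lambda)$.

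We first find a family of size $O(N)$ with many maximal independent sets. The second part of the claim will be used in Section 4. Write $h(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$.

\begin{clm}\label{random}
Fix $0<\rho<1$ and $\lambda>0$. Each of the following properties holds for some family $\A$ with $|\A|=O(N)$.
\begin{enumerate}[label=(\roman*)]
\item The number of maximal independent sets is at least
$$\exp\Big(\Big(h(\rho)-\frac{\lambda\rho}{k}+(1-\rho)\ln(1-e^{-\lambda})-o(1)\Big)N\Big).$$
\item At least $\exp\big((h(\rho)-\lambda\rho/k-o(1))N\big)$ independent sets $B$ satisfy
$$\sigma(B)\ge\big((1-\rho)(1-e^{-\lambda})-o(1)\big)N.$$
\end{enumerate}
\end{clm}

\begin{proof}
Every edge $z$ of $\Lambda$ lies in $D=\binom{r-2}{s-2}q^{s-2}$ copies of $K_s$. For $B\subseteq E(\Lambda)$, let $d_B(z)$ be the number of these copies whose other $k-1$ edges all belong to $B$. Call $B$ \emph{typical} if
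$$\big||B|-\rho N\big|\le q^{7/4}\quad\text{and}\quad\big|d_B(z)-\rho^{k-1}D\big|\le q^{s-9/4}\ \text{ for all }z\in E(\Lambda).$$

Suppose first that $B$ contains each edge independently with probability $\rho$. Each of the $O(q)$ edges sharing one vertex with $z$ affects $d_B(z)$ by $O(q^{s-3})$. Each of the $O(q^2)$ edges disjoint from $z$ affects it by $O(q^{s-4})$, and $z$ itself has no effect. The squares of these bounds sum to $O(q^{2s-5})$. By Lemma \ref{mcd}, each condition in the definition fails with probability $\exp(-\Omega(\sqrt q))$, so $B$ is typical with probability $1-o(1)$. Each typical set has probability $\exp(-(h(\rho)+o(1))N)$. Therefore there are $\exp((h(\rho)+o(1))N)$ typical sets.

Now let $\A$ contain each copy of $K_s$ independently with probability
$$p=\frac{\lambda}{\rho^{k-1}D}=o(1).$$
Fix a typical set $B$. The number of copies of $K_s$ contained in $B$ is
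$$\frac1k\sum_{z\in B}d_B(z)=(1+o(1))\frac{\rho^kDN}{k}.$$
Hence $B$ is independent with probability $\exp(-(\lambda\rho/k+o(1))N)$.

For $z\notin B$, let $\mathcal E_z$ be the event that $\A$ contains a copy whose only edge outside $B$ is $z$. Uniformly in $B$ and $z$,
$$\Pr(\mathcal E_z)=1-(1-p)^{d_B(z)}=1-e^{-\lambda}+o(1).$$
The events $\mathcal E_z$ and the event that $B$ is independent depend on pairwise disjoint sets of copies. They are therefore mutually independent. All the events $\mathcal E_z$ occur with probability $(1-e^{-\lambda}+o(1))^{N-|B|}$. By Chebyshev's inequality, at least $((1-\rho)(1-e^{-\lambda})-o(1))N$ of them occur with probability $1-o(1)$. Summing over the typical sets, we see that both (i) and (ii) hold in expectation.

It remains to control $|\A|$. We have $\E|\A|=pDN/k=O(N)$, and thus $\E e^{|\A|}\le e^{(e-1)\E|\A|}=e^{O(N)}$. By Markov's inequality, the outcomes with $|\A|>C_0N$ contribute at most $2^Ne^{O(N)-C_0N}$ to either expectation. For a sufficiently large constant $C_0$, this is less than half of the expectation. The claim follows.
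\end{proof}

We next turn independent sets of $\A$ into $K_{r+1}$-free graphs. Let $\A$ be any family with $|\A|=O(N)$. Put
$$V_c=\{c\}\times\F_q^3\qquad(c\in[r]),$$
and call a pair of vertices \emph{crossing} if they lie in two different sets $V_c$. Let $\mathcal L$ be the set of the $q^2$ affine functions $\F_q\to\F_q$, and regard $[r]$ as a subset of $\F_q$. For $u,v\in\mathcal L$, put
$$X_{u,v}=\{(c,u(c),v(c),y):c\in[r],\ y\in\F_q\}.$$
We identify $X_{u,v}$ with $V(\Lambda)$ by omitting the two middle coordinates. An affine function may take any prescribed values at two points, and is determined by them. Hence every crossing pair lies in exactly one of the $q^4$ sets $X_{u,v}$.

For each $(u,v)\in\mathcal L^2$, choose an independent set $B_{u,v}$ of $\A$ and place its edges on $X_{u,v}$. Then, for each $s$-subset $S$ of $[r]$, add three sets $W_1^S,W_2^S,W_3^S$ of new vertices. The sets $W_1^S$ and $W_2^S$ are copies of $\mathcal L$, and $W_3^S$ is the set of members of $\A$ with domain $S$. Add the following edges and no others.
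\begin{enumerate}[label=(\alph*)]
\item For each $S$, join $W_1^S,W_2^S,W_3^S$ completely to one another.
\item Join $w\in W_t^S$ to $(c,x_1,x_2,x_3)$ whenever $c\in S$ and $x_t=w(c)$.
\end{enumerate}
Call the resulting graph $G$. It has $rq^3+O(q^2)$ vertices, and only its crossing edges depend on the sets $B_{u,v}$.

\begin{clm}\label{transfer}
The graph $G$ is $K_{r+1}$-free. Every crossing pair in $X_{u,v}$ that is blocked by $B_{u,v}$ is a $K_{r+1}$-saturating edge of $G$.
\end{clm}

\begin{proof}
Let $u\in W_1^S$, $v\in W_2^S$ and $a\in W_3^S$. By (b), the common neighbors of the triangle $uva$ are exactly the vertices
\begin{equation}\label{common}
(c,u(c),v(c),a(c)),\qquad c\in S.
\end{equation}
These are the vertices of the copy $a$ inside $X_{u,v}$.

Suppose that $G$ contains a clique $Q$ of order $r+1$. Since $V_1,\dots,V_r$ are independent, $Q$ contains a vertex of some $W_t^S$. Then $Q$ lies in the union of the $s+3=r+1$ independent sets $W_1^S,W_2^S,W_3^S$ and $V_c$, $c\in S$. It therefore has one vertex in each of them. By (\ref{common}), some $B_{u,v}$ contains a member of $\A$, a contradiction.

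If $z$ is blocked by $B_{u,v}$, then $B_{u,v}\cup\{z\}$ contains some $a\in\A$, say with domain $S$. The vertices in (\ref{common}), together with $u\in W_1^S$, $v\in W_2^S$ and $a\in W_3^S$, form a copy of $K_{r+1}$ in $G+z$.
\end{proof}

Given a large $n$, the prime number theorem allows us to choose $q$ so that $v(G)\le n$ and $rq^3=(1-o(1))n$. Add isolated vertices to obtain a graph on $[n]$. The number of crossing pairs is
\begin{equation}\label{count}
q^4N=\binom r2q^6=(1+o(1))\ex(n,K_{r+1}).
\end{equation}
Put
$$x=k^{-1/(k-1)},\qquad\gamma=1+x-x^k=1+\Big(1-\frac1k\Big)x,\qquad\rho=\frac x\gamma,\qquad\lambda=-k\ln x.$$
Then $1-\rho=(1-x^k)/\gamma$, and so
$$h(\rho)-\frac{\lambda\rho}{k}+(1-\rho)\ln(1-e^{-\lambda})=\rho\ln\frac x\rho+(1-\rho)\ln\frac{1-x^k}{1-\rho}=\ln\gamma.$$
Take $\A$ from Claim \ref{random}(i), and let each $B_{u,v}$ range over its maximal independent sets. This gives at least $\gamma^{(1-o(1))q^4N}$ different graphs. By Claim \ref{transfer}, each is $K_{r+1}$-free and all its crossing non-edges are saturating. Lemma \ref{extend} and (\ref{count}) yield $\liminf b_r(n)\ge\gamma$. Finally, $x\ge1-(\ln k)/(k-1)$ gives $\gamma\ge2-(1+\ln k)/k$. This proves part (2).

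\subsection*{Proof of part (3)}

The construction in \cite{BP,BLPS} places matchings inside the parts of a Tur\'an graph. We modify it by using triangles or $5$-cycles. Take disjoint classes $A_1,\dots,A_r$ of size $m=30\lfloor n/(30r)\rfloor$, and leave the remaining vertices isolated. We place a fixed graph in each class, and call its edges \emph{inner} and its components \emph{blocks}. Pairs meeting two classes are again called crossing.

For every two blocks in different classes, we choose the bipartite graph between them from a specified list, uniformly and independently. We show that the result is always $K_{r+1}$-free, and that with probability $1-o(1)$ all its crossing non-edges are saturating. By Lemma \ref{extend}, $M_{K_{r+1}}(n)$ is then at least half the number of possible outcomes for large $n$.

\medskip
{\bf Case 1} $r=3$.

Let every class consist of disjoint triangles, and read indices modulo $3$. For blocks $T\subseteq A_i$ and $T'\subseteq A_{i+1}$, choose one of the $24$ non-constant maps $T'\to T$, and join each vertex of $T'$ to its image. Then an inner edge of $A_i$ has no common neighbor in $A_{i+1}$, and a block of $A_i$ has no common neighbor in $A_{i-1}$.

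A copy of $K_4$ would have two vertices in some $A_i$. It would then have no vertex in $A_{i+1}$ and at most one in $A_{i-1}$. So it would consist of a block of $A_i$ and a vertex of $A_{i-1}$, which is impossible.

Let $xy$ be a non-edge with $x\in T\subseteq A_i$ and $y\in A_{i+1}$, and let $x'$ be the neighbor of $y$ in $T$. A given vertex of $A_{i+2}$ is adjacent to $x$, $x'$ and $y$ with probability $\frac2{24}\cdot\frac13=\frac1{36}$, independently for vertices in different blocks. Thus $xy$ fails to be saturating with probability at most $(35/36)^{m/3}$, and a union bound applies. There are $24^{m^2/3}$ outcomes and $3m^2$ crossing pairs. Since $24^2>2^9$, we obtain
$$\liminf b_3(n)\ge24^{1/9}>\sqrt2.$$

\medskip
{\bf Case 2} $r\ge4$.

Let $A_1$ consist of disjoint $5$-cycles, let $A_2,\dots,A_{r-1}$ carry perfect matchings, and let $A_r$ be independent. The list for two blocks consists of the bipartite graphs that are maximal subject to two rules: no inner edge has a common neighbor in $A_r$, and no two inner edges are completely joined. A clique then has at most two vertices in each class and contains at most one inner edge. If it contains one, it avoids $A_r$. Hence there is no $K_{r+1}$.

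The lists for the pairs of blocks $(K_2,K_1)$, $(K_2,K_2)$, $(C_5,K_1)$ and $(C_5,K_2)$ have sizes $2$, $4$, $5$ and $40$, respectively. In the last case, the common neighborhood of the inner edge is one of the five maximal independent sets of $C_5$, and each of the other three vertices is joined to exactly one end of the edge.

Adding a crossing non-edge violates one of the rules. It creates a clique $Q$ within two blocks, which is either a triangle meeting $A_r$ or a $K_4$ avoiding $A_r$. Pick one vertex from each class $A_j$, $j<r$, that is disjoint from $Q$. Together with $Q$, this gives $r+1$ vertices. Between any two blocks, the further edges needed to make these vertices a clique obey both rules, so they lie in some member of the list. All these edges are therefore present with probability at least $40^{-\binom r2}$. Using different blocks, we obtain $m/5$ independent trials, and again a union bound applies.

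The number of outcomes is
$$\Big(2^{\frac12\binom{r-1}2}\cdot5^{1/5}\cdot40^{(r-2)/10}\Big)^{m^2}=(\sqrt2)^{\binom r2m^2}\Big(\frac12\Big(\frac54\Big)^r\Big)^{m^2/10}.$$
Since $(5/4)^r>2$ for $r\ge4$, we get $\liminf b_r(n)>\sqrt2$. This completes the proof of Theorem \ref{main}.

\section{Proofs of Theorems \ref{tail} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{tail}]
Put $K=\binom{r+1}2$, and let $C$ be one of the graphs given by Lemma \ref{containers} for $K_{r+1}$. Consider the hypergraph on $E(C)$ formed by the copies of $K_{r+1}$. A graph $G\subseteq C$ counted by $N_r(n,\beta)$ is an independent set, and each of its saturating edges that lies in $C$ is blocked. Hence $\sigma(E(G))\ge\beta n^2/4-\binom n2+e(C)$. By Lemma \ref{coding}, the number of such graphs $G$ is at most
$$2^{e(C)}\exp\Big(-\frac{\beta n^2/4-\binom n2+e(C)}{K+1}\Big).$$
This expression increases with $e(C)$. Since $\binom n2-\ex(n,K_{r+1})=(\frac1{2r}+o(1))n^2$, summing over $C$ gives
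$$N_r(n,\beta)\le2^{\ex(n,K_{r+1})}\exp\Big(-\frac{(\beta-2/r-o(1))n^2}{4(K+1)}\Big).$$
As $4(K+1)/(2r^2)\to1$, the first inequality follows.

For the second inequality, take $\A$ from Claim \ref{random}(ii) with
$$\rho=\frac12,\qquad\lambda=\ln\frac1{1-\beta}+\frac\varepsilon2.$$
In the construction of Section 3, let each $B_{u,v}$ range over the independent sets described in that part of the claim. By Claim \ref{transfer} and (\ref{count}), we obtain at least
$$2^{\ex(n,K_{r+1})}\exp\Big(-\frac{\lambda\ex(n,K_{r+1})}{2k}-o(n^2)\Big)$$
$K_{r+1}$-free graphs, where $k=\binom{r-2}2$. Each has at least $\big((1-e^{-\lambda})(1-1/r)-o(1)\big)n^2/4$ saturating edges. This exceeds $\beta n^2/4$ for large $r$, because $1-e^{-\lambda}>\beta$. Since $\ex(n,K_{r+1})\le n^2/2$ and $4k/(2r^2)\to1$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The upper bound is (\ref{upper}). For the lower bound, let $F$ be a subgraph of $H$ with as few vertices as possible such that $H$ has a homomorphism to $F$. Then every homomorphism $F\to F$ is an automorphism, and $F$ has no isolated vertices. As $\chi(F)\ge3$, the graph $F$ contains a cycle $uv_1\cdots v_\ell u$.

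Put $m=\lfloor n/v(H)^2\rfloor$. For $x\in V(F)$ and $i\in[m]$, take disjoint sets $U_{x,i}\subseteq[n]$ of size $v(H)$. Join these sets completely according to the following rules.
\begin{enumerate}[label=(\alph*)]
\item For each edge $xy$ of $F$ outside the cycle, join $U_{x,i}$ to $U_{y,j}$ for all $i,j$.
\item For $1\le t<\ell$, join $U_{v_t,i}$ to $U_{v_{t+1},i}$ for all $i$.
\item For all $i,j$, join $U_{u,j}$ to exactly one of $U_{v_1,i}$ and $U_{v_\ell,i}$.
\end{enumerate}
There are $2^{m^2}$ such graphs. Suppose that one of them contains a copy of $F$. The map sending $U_{x,i}$ to $x$ restricts to a homomorphism from this copy to $F$, which must be an isomorphism. So some cycle of the copy is mapped isomorphically onto $uv_1\cdots v_\ell u$, contrary to (b) and (c). Thus all these graphs are $F$-free, and hence $H$-free.

If two of the graphs make different choices at $(i,j)$, then in their union the sets $U_{u,j}$ and $U_{x,i}$, $x\ne u$, span a blow-up of $F$ with parts of size $v(H)$. This blow-up contains $H$, so Lemma \ref{extend} gives $M_H(n)\ge2^{m^2}$.
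\end{proof}

\section{Proof of Theorem \ref{hyper}}

The upper bound is Lemma \ref{mis}. For the lower bound, we imitate a constraint on the size of a set by constraints that have small witnesses. We estimate sizes by maxima of random labels, an idea familiar from probabilistic counting \cite{FM}.

\begin{clm}\label{estimator}
Let $U$ be a finite set and let $1\le j\le|U|$. There is a random function $g$ from the subsets of $U$ to the non-negative integers such that
\begin{enumerate}[label=(\roman*)]
\item $g(\varnothing)=0$, and $g(Y)\le g(X)$ whenever $Y\subseteq X$;
\item every $X\subseteq U$ has a subset $Y$ with $|Y|\le j$ and $g(Y)=g(X)$;
\item $\Pr(g(X)=|X|)\ge j/(5|U|)$ for every $X\subseteq U$.
\end{enumerate}
\end{clm}

\begin{proof}
Give the $j$-subsets $T$ of $U$ independent integer labels $\xi_T\ge j$ with
$$\Pr(\xi_T\le w)=\exp\Big(-1\Big/\binom wj\Big)\qquad(w\ge j).$$
Put $g(X)=|X|$ if $|X|<j$, and $g(X)=\max_{T\subseteq X}\xi_T$ otherwise. Properties (i) and (ii) follow from the definition. Let $|X|=w$. The probability in (iii) equals $1$ if $w<j$, and $1/e$ if $w=j$. If $w>j$, it equals
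$$e^{-1}-e^{-w/(w-j)}\ge e^{-1}\big(1-e^{-j/w}\big)\ge e^{-1}(1-e^{-1})\frac jw\ge\frac j{5|U|}.$$
This proves (iii).
\end{proof}

Choose $b=2^d$ with $k/6<b\le k/3$. Then $b\ge16$. Let $V=[b^2]$, and for $0\le\ell<d$ let $\mathcal P_\ell$ be the partition of $V$ into $b/2^\ell$ consecutive intervals of length $2^\ell b$. For each $\ell$ and each $U\in\mathcal P_\ell$, independently choose a function $g_U$ as in Claim \ref{estimator}, with $j=b/2^\ell$.

For $L\in\mathcal P_0$, the set $V\setminus L$ is a disjoint union of intervals $U_0,\dots,U_{d-1}$ with $U_\ell\in\mathcal P_\ell$. For $X\subseteq V$, put
$$\Phi_L(X)=|X\cap L|+\sum_{\ell=0}^{d-1}g_{U_\ell}(X\cap U_\ell).$$
The function $\Phi_L$ is monotone. Moreover, every $X$ has a subset $Y$ with $\Phi_L(Y)=\Phi_L(X)$ and
$$|Y|\le b+\sum_{\ell\ge0}\frac b{2^\ell}=3b\le k.$$
Let $\mathcal H$ be the hypergraph on $V$ whose edges are the sets $Y$ with $|Y|\le k$ and $\Phi_L(Y)>b^2/2$ for some $L$. Then $X$ is independent in $\mathcal H$ if and only if $\Phi_L(X)\le b^2/2$ for all $L\in\mathcal P_0$.

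Suppose that $|X|=b^2/2$ and that $g_U(X\cap U)=|X\cap U|$ for every interval $U$ of the partitions. Then $\Phi_L(X)=b^2/2$ for every $L$, so $X$ is independent. Adding a vertex of $L\setminus X$ increases $\Phi_L$ by one, so $X$ is maximal. By Claim \ref{estimator}(iii), a given set $X$ of size $b^2/2$ has this property with probability at least
$$\prod_{\ell=0}^{d-1}\big(5\cdot4^\ell\big)^{-b/2^\ell}\ge5^{-2b}4^{-2b}\ge2^{-9b}.$$
Hence, for some choice of the functions, the number of maximal independent sets of $\mathcal H$ is at least
$$\binom{b^2}{b^2/2}2^{-9b}\ge\frac{2^{b^2-9b}}{b^2+1}\ge2^{b^2-10b}.$$
Taking $\lfloor N/b^2\rfloor$ disjoint copies of $\mathcal H$ and adding isolated vertices, we obtain
$$\log_2m_k(N)\ge\Big(1-\frac{10}b\Big)(N-b^2)\ge\Big(1-\frac{60}k\Big)N-k^2.$$
This completes the proof of Theorem \ref{hyper}.

\section{Concluding remarks}

As $r\to\infty$, Theorem \ref{main} gives
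$$\frac{2-o(1)}{r^2}\le2-\limsup_{n\to\infty}b_r(n)\le2-\liminf_{n\to\infty}b_r(n)\le\frac{(4+o(1))\ln r}{r^2}.$$
We have not decided whether the logarithm is necessary. By Theorem \ref{tail}, it is absent when only a fixed proportion $\beta<1$ of the non-edges must be saturating. By Theorem \ref{hyper}, it cannot be derived from the rank of the underlying hypergraph alone. We also have not determined $\lim b_r(n)$, or shown that it exists, for any fixed $r\ge3$.

Finally, it would be interesting to know whether $\liminf_{n\to\infty}M_H(n)^{1/\ex(n,H)}$ tends to $2$ for arbitrary graphs $H$ as $\chi(H)\to\infty$.

\section{Declaration of AI use}
This manuscript, including its proofs, was prepared by an AI system.

\end{document}
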